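\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\od}{\overset{d}{=}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\uS}{\underline{S}}

\begin{document}

\title{Exact criteria for exponential convergence of intrinsic martingales in supercritical branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\footnotesize\textbf{SUMMARY.}} Let $W$ be the limit of the intrinsic martingale $W_n$ of a supercritical branching random walk. For $1<p<2$ and $a>0$ we find a necessary and sufficient condition for the $L_p$-convergence of $\sum_{n\ge0}e^{an}(W-W_n)$. This closes the gap in a theorem of Alsmeyer, Iksanov, Polotsky and R\"osler, including all critical cases and without extra assumptions on the reproduction law. We deduce the exact exponential rate of $\|W-W_n\|_p$, and we also characterize the almost sure convergence of the series.
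\end{quote}

\section{Introduction and main results}

We describe the branching random walk through its multiplicative weights. Let $(L_j)_{j\in\mn}$ be nonnegative random variables with arbitrary dependence. The number $J$ of positive ones may be infinite. Attach independent copies $(L_j(v))_{j\in\mn}$ of this sequence to the vertices $v$ of the tree $\mathbf V:=\bigcup_{n\ge0}\mn^n$, with $L_j(\varnothing)=L_j$ at the root. Put $L_\varnothing:=1$ and $L_{vj}:=L_vL_j(v)$. The points $\log L_v$ with $|v|=n$ and $L_v>0$ form the $n$-th generation of a \emph{branching random walk (BRW)}. Sums over individuals are always restricted to those of positive weight. Define
$$ W_n:=\sum_{|v|=n}L_v,\qquad m(r):=\me\sum_jL_j^r,\qquad m'(r):=\me\sum_jL_j^r\log L_j . $$
Our only standing assumptions are supercriticality, a normalization and nontriviality:
\begin{equation}\label{standing}
\me J>1,\qquad m(1)=1,\qquad \mmp\{W_1=1\}<1.
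\end{equation}
For $r>1$ we have $x^r\log^-x\le x/(r-1)$, so $m'(r)$ is well defined in $(-\infty,\infty]$.

The sequence $(W_n)$ is a nonnegative martingale with respect to $\cF_n:=\sigma(L_j(v):j\in\mn,|v|<n)$. Let $W$ be its a.s.\ limit. For $p>1$, $W_n\to W$ in $L_p$ exactly when $\me W_1^p<\infty$ and $m(p)<1$, see \cite{Liu} or \cite[Proposition 1.1]{AIPR}. Alsmeyer, Iksanov, Polotsky and R\"osler \cite{AIPR} measured the speed of this convergence by the series
\begin{equation}\label{series}
A\ :=\ \sum_{n\ge0}e^{an}(W-W_n),\qquad a>0.
\end{equation}
For $p\ge2$ they proved that $A$ converges in $L_p$ if and only if $\me W_1^p<\infty$ and $e^a(m^{1/2}(2)\vee m^{1/p}(p))<1$. For $p<2$ their result is as follows.

\begin{proposition}[{\cite[Theorem 1.2]{AIPR}}]\label{old}
Let $a>0$ and $1<p<2$. For the $L_p$-convergence of $A$ it is sufficient that
\begin{equation}\label{oldsuff}
\me W_1^r<\infty\quad\text{and}\quad e^am^{1/r}(r)<1\quad\text{for some }r\in[p,2],
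\end{equation}
and it is necessary that
\begin{equation}\label{oldnec}
\me W_1^p<\infty\quad\text{and}\quad\inf_{r\in[p,2]}e^am^{1/r}(r)\le1.
\end{equation}
\end{proposition}

These conditions differ in two ways. They involve different moments of $W_1$, so a whole interval of values of $a$ may be undecided when $W_1$ is heavy-tailed. They also leave open the case of equality, even for bounded $W_1$. Our main result removes both gaps.

\begin{theorem}\label{main1}
Suppose \eqref{standing}, $a>0$ and $1<p<2$. Then $A$ converges in $L_p$ if and only if at least one of the following conditions holds:
\begin{itemize}
\item[(i)] $e^am^{1/p}(p)<1$ and $\me W_1^p<\infty$;
\item[(ii)] $e^am^{1/p}(p)=1$, $\ \dfrac{m'(p)}{m(p)}<\dfrac{\log m(p)}{p}\ $ and $\ \me W_1^p\log^+W_1<\infty$;
\item[(iii)] $e^am^{1/r}(r)\le1$ and $\me W_1^r<\infty$ for some $r\in(p,2)$.
\end{itemize}
Each of these conditions also implies that $A$ converges almost surely.
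\end{theorem}

\begin{corollary}\label{rate}
Suppose \eqref{standing}, $1<p<2$, $\me W_1^p<\infty$ and $m(p)<1$. Then
$$ \limsup_{n\to\infty}\|W-W_n\|_p^{1/n}\ =\ \inf\big\{m^{1/r}(r):\ r\in[p,2],\ \me W_1^r<\infty\big\}. $$
\end{corollary}

The second theorem treats the weaker modes of convergence.

\begin{theorem}\label{main2}
Suppose \eqref{standing} and $a>0$. Each of the statements
\begin{itemize}
\item[(a)] $A$ converges almost surely,
\item[(b)] $A$ converges in probability,
\item[(c)] the partial sums of $A$ are tight,
\item[(d)] the equation $Z\od e^a\sum_jL_jZ^{(j)}+W_1-1$ has a real-valued solution
\end{itemize}
is equivalent to the condition
\begin{equation}\label{crit}
e^am^{1/r}(r)\le1\quad\text{and}\quad\me W_1^r<\infty\quad\text{for some }r\in(0,2).
\end{equation}
If $\mmp\{W>0\}>0$, then any $r$ as in \eqref{crit} exceeds $1$, and $A$ converges in $L_p$ for all $0<p<r$.
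\end{theorem}

In (d), the $Z^{(j)}$ are independent copies of $Z$, independent of $(L_j)$, and the series is required to converge a.s.

\begin{rem}\rm
Neither \eqref{oldsuff} nor \eqref{oldnec} is a criterion. For a Galton--Watson process with mean $\mu$ one has $L_j=\mu^{-1}\1_{\{j\le J\}}$. Let $e^a=\mu^{1-1/r}$ with $1<r<2$. By Theorem \ref{main1}, the $L_p$-convergence of $A$ is equivalent to $\me J^r<\infty$ if $1<p<r$, to $\me J^p\log^+J<\infty$ if $p=r$, and to $\me J^p<\infty$ if $r<p<2$.

To see the role of the derivative in (ii), let $J=2$ and $L_j=\frac12e^{bN_j-b^2/2}$ with standard normal $N_1,N_2$ and $b>0$. Then $m^{1/r}(r)$ is minimal at $\vartheta=\sqrt{2\log2}/b$. Let $e^a=m^{-1/\vartheta}(\vartheta)$. If $1<\vartheta<2$, then $A$ converges in $L_p$ for $p<\vartheta$ but not for $p=\vartheta$, although $W_1$ has all moments. If $\vartheta=2$, then $A$ does not even converge in probability.
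\end{rem}

\begin{rem}\rm
The Galton--Watson case of the almost sure problem goes back to Asmussen \cite{Asm}. For the BRW, Iksanov and Meiners \cite{IM10} gave sufficient conditions for exponentially fast a.s.\ convergence. We claim no priority for the implication \eqref{crit}$\Rightarrow$(a); the point of Theorem \ref{main2} is that \eqref{crit} is necessary. The approach of \cite{AIPR} was extended to random environments in \cite{HL,WH}. In \cite{WH} it is noted that the critical rate for the BRW remains undetermined when $1<p<2$.

The same difficulty arises for additive martingales with complex parameter. There, the $L_p$-criteria of Iksanov, Liang and Liu \cite{ILL} for $p<2$ assume a finite variance or two-sided power bounds on the tail. Kolesko and Meiners \cite{KM} prove convergence at a critical index $\alpha\in(1,2)$ under an $x^\alpha\log^{2+\eps}x$ moment. For $J<\infty$ they prove divergence when a moment of order strictly below $\alpha$ is infinite, or when $\alpha=2$ and conditions of $x\log x$ type hold. Skiredj and Berrada \cite{SB} obtain critical moment criteria for a different functional, the largest discounted sum along a path, under additional assumptions on the reproduction law.
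\end{rem}

For sufficiency we refine the barrier argument of Buraczewski and Kolesko \cite{BK} and of \cite{KM}. For necessity we work with characteristic functions instead of square functions. We linearize the fixed point equation in (d), as Durrett and Liggett \cite{DL} did for Laplace transforms. The main new observation is Lemma \ref{linear}: up to an integrable term, the error of linearization is an arbitrarily small multiple of the contribution of $W_1$. For this reason no nondegeneracy result for additive or derivative martingales is needed.

\section{Size-biasing and ladder heights}

Fix $a>0$. The letter $C$ stands for finite positive constants whose value may change. Put
$$ T_v:=e^{a|v|}L_v,\qquad\phi(r):=\me\sum_jT_j^r=e^{ar}m(r),\qquad\phi'(r):=\me\sum_jT_j^r\log T_j. $$
Thus $e^am^{1/r}(r)\le1$ means $\phi(r)\le1$. Note that $\phi(0)=\me J>1$, that $\phi(1)=e^a>1$, and that $\phi(r)\le e^{ar}\me W_1^r$ for $r\ge1$. If $r>1$ and $\phi(r)<\infty$, then $\phi$ is convex and continuous on $[1,r]$ and has derivative $\phi'$ on $(1,r)$. By monotone convergence, $\phi'(r)$ is its left derivative at $r$.

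In the rest of this section $r>0$ is such that $\phi(r)=1$. Under a probability measure $\wh\mmp=\wh\mmp^{(r)}$ let $(X,\eta),(X_1,\eta_1),(X_2,\eta_2),\ldots$ be i.i.d.\ with the size-biased law
\begin{equation}\label{bias}
\wh\me f(X,\eta)\ =\ \me\sum_jT_j^r\,f\big(\log T_j,\,W_1/T_j\big),\qquad f\ge0.
\end{equation}
Put $S_0:=0$, $S_n:=X_1+\ldots+X_n$ and $\uS_n:=\min_{0\le k\le n}S_k$. Writing $v|k$ for the ancestor of $v$ in generation $k$, induction gives the usual many-to-one formula
\begin{equation}\label{m21}
\me\sum_{|v|=n}T_v^r\,f(\log T_{v|1},\ldots,\log T_{v|n})\ =\ \wh\me f(S_1,\ldots,S_n),\qquad f\ge0.
\end{equation}
We have $\wh\mmp\{X=0\}<1$, since otherwise $\phi$ would be constant, while $\phi(1)\ne\phi(r)$. If $r>1$, then $\wh\me X^-<\infty$ and
\begin{equation}\label{drift}
\wh\me X\ =\ \phi'(r)\ =\ \frac{m'(r)}{m(r)}-\frac{\log m(r)}r .
\end{equation}

Define measures on $[0,\infty)$ by
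\begin{align*}
U_n^+&:=\wh\mmp\{S_n\in\cdot\,,\ \uS_n\ge0\},\\
U_n^-&:=\wh\mmp\{-S_n\in\cdot\,,\ S_n<S_k\text{ for }0\le k<n\},
\end{align*}
and $U^\pm:=\sum_{n\ge0}U_n^\pm$. Then $U^-$ is the renewal measure of the strictly descending ladder heights. By time reversal, $U^+$ is that of the weakly ascending ladder heights. We use the following classical facts, see \cite[Chapters XI and XII]{Feller}. First,
\begin{equation}\label{local}
\sup_{x\ge0}U^\pm([x,x+1])<\infty.
\end{equation}
Second, if $\wh\me X$ exists in $(-\infty,\infty]$, then $U^+$ has finite mass exactly when $\wh\me X<0$, and $U^-$ has finite mass exactly when $\wh\me X>0$. Part (a) of the next lemma appears for centered walks in \cite{BK}.

\begin{lemma}\label{green}
The following estimates hold for all $y\ge0$, with $C$ independent of $y$.
\begin{itemize}
\item[(a)] If $\theta>0$, then $\sum_{n\ge0}\wh\me e^{-\theta S_n}\1_{\{\uS_n\ge-y\}}\le Ce^{\theta y}$. The same is true for the walk $(-S_n)$.
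\item[(b)] If $\wh\me X<0$, then $\sum_{n\ge0}\wh\mmp\{\uS_n\ge-y\}\le C(1+y)$.
\item[(c)] The function $q_N(y):=\sum_{n=0}^N\wh\mmp\{\uS_n\ge-y\}$ satisfies $q_N(y)\le U^-([0,y])\,q_N(0)$ for all $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Split the path $(S_0,\ldots,S_n)$ at the first time $k$ at which it attains its minimum. For $\theta\ge0$ this gives
$$ \wh\me e^{-\theta S_n}\1_{\{\uS_n\ge-y\}}\ =\ \sum_{k=0}^n\int_{[0,y]}e^{\theta x}\,U_k^-(dx)\int e^{-\theta z}\,U_{n-k}^+(dz). $$
Summing over all $n$ and using \eqref{local}, we obtain (a), and with $\theta=0$ also (b). Summing over $n\le N$ with $\theta=0$ gives (c).
\end{proof}

The next lemma says that a certain killed walk with nonnegative drift has infinite mean lifetime.

\begin{lemma}\label{life}
Let $1<r<2$, $\phi(r)=1$ and $\me W_1^r<\infty$. Suppose that either $\phi'(r)\in(0,\infty]$, or $\phi'(r)=0$ and $\me W_1^r\log^+W_1<\infty$. Then, for every $t>0$,
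\begin{equation}\label{lifetime}
\sum_{n\ge0}\wh\me\prod_{k=1}^n\frac1{1+te^{-S_{k-1}}\eta_k}\ =\ \infty.
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma:=r-1\in(0,1)$. By \eqref{bias} and $\sum_jT_j=e^aW_1$,
\begin{equation}\label{etamom}
\wh\me\eta^\gamma=e^a\,\me W_1^r,\qquad\wh\me\eta^\gamma X^+\le e^a\,\me W_1^r\log^+(e^aW_1).
\end{equation}
Let $\Lambda_n:=\sum_{k=1}^ne^{-\gamma S_{k-1}}\eta_k^\gamma$. The Markov property at time $k$ and Lemma \ref{green}(c) yield
$$ \sum_{n=0}^N\wh\me\Lambda_n\1_{\{\uS_n\ge0\}}\ \le\ \sum_{k=1}^N\wh\me\Big(e^{-\gamma S_{k-1}}\eta_k^\gamma\,q_N(S_k)\1_{\{\uS_k\ge0\}}\Big)\ \le\ b\,q_N(0), $$
where
$$ b\ :=\ \sum_{k\ge1}\wh\me\Big(e^{-\gamma S_{k-1}}\eta_k^\gamma\,U^-([0,S_k])\1_{\{\uS_k\ge0\}}\Big). $$
If $\phi'(r)>0$, then $U^-$ is finite and $b\le C\,\wh\me\eta^\gamma\int e^{-\gamma z}\,U^+(dz)$. If $\phi'(r)=0$, we use $U^-([0,S_k])\le C(1+S_{k-1})(1+X_k^+)$ on $\{\uS_k\ge0\}$ to get
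$$ b\ \le\ C\,\wh\me\big(\eta^\gamma(1+X^+)\big)\int(1+z)e^{-\gamma z}\,U^+(dz). $$
In both cases $b<\infty$ by \eqref{local} and \eqref{etamom}.

Since $\log(1+x)\le x^\gamma/\gamma$, the $n$-th product in \eqref{lifetime} is at least $\exp(-t^\gamma\Lambda_n/\gamma)$. Apply Jensen's inequality to the sum over $n\le N$ and the expectation jointly, normalized by the total mass $q_N(0)$:
$$ \sum_{n=0}^N\wh\me e^{-t^\gamma\Lambda_n/\gamma}\1_{\{\uS_n\ge0\}}\ \ge\ q_N(0)\,e^{-t^\gamma b/\gamma}. $$
As $N\to\infty$, $q_N(0)$ tends to the mass of $U^+$, which is infinite because $\wh\me X\ge0$.
\end{proof}

\section{Auxiliary results}

Put $\xi_v:=\sum_jL_j(v)-1$ and $\xi:=\xi_\varnothing=W_1-1$. As in \cite[Lemma 3.1 and Remark 3.2]{AIPR}, we pass from $A$ to the centered martingale
$$ \wh A_n\ :=\ \sum_{k=0}^{n-1}e^{ak}(W_{k+1}-W_k)\ =\ \sum_{|v|<n}T_v\xi_v,\qquad n\ge0, $$
whose limit is called $\wh A$ when it exists. The last sum converges absolutely in $L_1$, and $\wh A_1=\xi$. If $\wh A_n(j)$ is the copy of $\wh A_n$ built on the subtree rooted at $j$, then
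\begin{equation}\label{rec}
\wh A_{n+1}\ =\ \xi+\sum_jT_j\wh A_n(j).
\end{equation}
If $\wh A_n$ converges in $L_1$, we may pass to the limit because $\me\sum_jT_j<\infty$. This gives
\begin{equation}\label{fix}
\wh A\ =\ \xi+\sum_jT_j\wh A(j),\qquad\me\wh A=0,\qquad\me(\wh A\,|\,\cF_1)=\xi.
\end{equation}

\begin{lemma}\label{reduce}
(a) For $p>1$, the series $A$ converges in $L_p$ if and only if $\sup_n\me|\wh A_n|^p<\infty$, and then it converges a.s.

\noindent(b) If the partial sums of $A$ are tight, then $(\wh A_n)$ is tight.
\end{lemma}

\begin{proof}
Put $D_n:=e^{an}(W-W_n)$ and $A_n:=D_0+\ldots+D_n$. Summing $\wh A_{k+1}-\wh A_k=D_k-e^{-a}D_{k+1}$, we get
$$ \wh A_n\ =\ (1-e^{-a})A_n-D_n+e^{-a}D_0. $$
As $D_n=A_n-A_{n-1}$, this proves (b) and the ``only if'' part of (a). If $(\wh A_n)$ is bounded in $L_p$, it converges a.s.\ and in $L_p$. Then $D_n=\sum_{k\ge0}e^{-ak}(\wh A_{n+k+1}-\wh A_{n+k})$ tends to $0$ in both senses, and so $A_n$ converges in both senses.
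\end{proof}

Let $F(x):=x\wedge x^2$. For $y\ge0$ we will repeatedly use
\begin{align}
\int_0^\infty(1-\cos ty)\,\frac{dt}{t^{s+1}}&=c_sy^s\qquad(0<s<2),\label{cs}\\
\int_0^\infty F(ty)\,\frac{dt}{t^{s+1}}&=d_sy^s\qquad(1<s<2).\label{ds}
\end{align}
Here $d_s=1/((s-1)(2-s))$. Also $1/(3(2-s))\le c_s<\infty$, because $1-\cos t\ge t^2/3$ on $[0,1]$.

All three sufficient conditions of Theorem \ref{main1} will follow from one inequality. Put $T_v^*:=\max_{0\le k\le|v|}T_{v|k}$, $\psi(t):=\me F(t|\xi|)$ and
$$ G_p(t)\ :=\ \me\sum_vT_v^p\,\1_{\{T_v\ge tT_v^*\}},\qquad0<t\le1. $$

\begin{proposition}\label{upper}
For $1<p<2$,
$$ \sup_n\me|\wh A_n|^p\ \le\ G_p(1)+4p\int_0^1\psi(t)\,G_p(t)\,\frac{dt}{t^{p+1}}. $$
\end{proposition}

\begin{proof}
Let $M:=\sup_vT_v$. Every $T_v^*$ is attained at some $w=v|k$ with $T_w=T_w^*$. Hence $M^p\le\sum_wT_w^p\1_{\{T_w=T_w^*\}}$ and $\me M^p\le G_p(1)$.

Fix $x>0$ and put $\zeta_v:=x^{-1}T_v\1_{\{T_v^*\le x\}}\xi_v$. On $\{M\le x\}$ we have $\wh A_n=x\sum_{|v|<n}\zeta_v$. Let $\zeta_v':=\zeta_v\1_{\{|\zeta_v|\le1\}}$ and $\zeta_v'':=\zeta_v-\zeta_v'$. Since $\me(\zeta_v|\cF_{|v|})=0$,
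$$ \zeta_v\ =\ \big(\zeta_v'-\me(\zeta_v'|\cF_{|v|})\big)+\big(\zeta_v''-\me(\zeta_v''|\cF_{|v|})\big). $$
The first terms are orthogonal in $L_2$ for distinct $v$. Apply Chebyshev's inequality to their sum and Markov's inequality to the sum of the second terms, both at level $1/2$. This gives
\begin{align*}
\mmp\{|\wh A_n|>x\}\ &\le\ \mmp\{M>x\}+4\sum_v\big(\me(\zeta_v')^2+\me|\zeta_v''|\big)\\
&=\ \mmp\{M>x\}+4\,\me\sum_v\1_{\{T_v^*\le x\}}\psi(T_v/x).
\end{align*}
Now integrate with respect to $px^{p-1}dx$ and use
$$ \int_{T_v^*}^\infty\psi(T_v/x)\,x^{p-1}\,dx\ =\ T_v^p\int_0^1\psi(t)\1_{\{T_v\ge tT_v^*\}}\,\frac{dt}{t^{p+1}}. $$
The assertion follows from Tonelli's theorem.
\end{proof}

We turn to necessity. The first step passes from tightness to moments. Related tail bounds for fixed points with $J<\infty$ were obtained by multiplicative martingales in \cite{AM,IM15,KM}. The argument below is direct and does not presuppose that $\phi$ takes the value $1$.

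\begin{lemma}\label{apriori}
Let $(Z_n)_{n\ge1}$ be a tight sequence of random variables with $Z_1$ nondegenerate. Suppose that their characteristic functions satisfy
\begin{equation}\label{super}
|\chi_{n+1}(t)|\ \le\ \me\prod_j|\chi_n(tT_j)|,\qquad t>0,\ n\ge1.
\end{equation}
Then there is $\sigma\in(0,2]$ such that $\phi(\sigma)\le1$ and $\sup_n\me|Z_n|^s<\infty$ for all $s\in(0,\sigma)$.
\end{lemma}

\begin{proof}
Put $g_n:=1-|\chi_n|$ and
$$ \sigma\ :=\ \sup\Big\{s\in\mr:\ \sup_n\int_0^1g_n(t)\,\frac{dt}{t^{s+1}}<\infty\Big\}. $$
Clearly $\sigma\ge0$. Since $Z_1$ is nondegenerate, $\liminf_{t\to0}g_1(t)/t^2>0$, whence $\sigma\le2$.

Suppose that $\phi(\sigma)\in(1,\infty]$. Choose $K\in\mn$ so large that the random set $\mathcal K:=\{j\le K:K^{-1}\le T_j\le K\}$ satisfies $\me\sum_{j\in\mathcal K}T_j^\sigma>1$. Then choose $s_1<\sigma<s_2$ and $\eps\in(0,1)$ with
$$ \lambda\ :=\ (1-\eps)^K\,\me\sum_{j\in\mathcal K}\big(T_j^{s_1}\wedge T_j^{s_2}\big)\ >\ 1. $$
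By tightness there is $\delta\in(0,1)$ such that $g_n\le\eps$ on $[0,K\delta]$ for all $n$. The identity $1-\prod_j(1-x_j)=\sum_jx_j\prod_{k<j}(1-x_k)$ and \eqref{super} give, for $0<t\le\delta$,
\begin{equation}\label{lin0}
g_{n+1}(t)\ \ge\ \me\Big(1-\prod_{j\in\mathcal K}\big(1-g_n(tT_j)\big)\Big)\ \ge\ (1-\eps)^K\,\me\sum_{j\in\mathcal K}g_n(tT_j).
\end{equation}
For $N\in\mn$ put $w_N(t):=t^{-s_2}\wedge Nt^{-s_1}$ and $B_N:=\sup_n\int_0^\delta g_n(t)w_N(t)\,dt/t$. Then $B_N<\infty$ because $s_1<\sigma$. Since $w_N(t/y)\ge(y^{s_1}\wedge y^{s_2})w_N(t)$, we have for $y\ge1/K$
$$ \int_0^\delta g_n(ty)w_N(t)\,\frac{dt}t\ \ge\ (y^{s_1}\wedge y^{s_2})\int_0^{\delta/K}g_n(t)w_N(t)\,\frac{dt}t. $$
Integrating \eqref{lin0} and taking the supremum over $n$, we obtain $B_N\ge\lambda(B_N-c)$ with $c:=\int_{\delta/K}^\delta t^{-s_2-1}dt$. So $B_N\le\lambda c/(\lambda-1)$ for all $N$. Letting $N\to\infty$ gives $s_2\le\sigma$, a contradiction. Thus $\phi(\sigma)\le1$, and in particular $\sigma>0$.

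Finally, let $0<s<\sigma$ and let $Z_n'$ be an independent copy of $Z_n$. From $1-|\chi_n|^2\le2g_n$ and \eqref{cs} we get $\sup_n\me|Z_n-Z_n'|^s<\infty$. Choose $x$ with $\mmp\{|Z_n|\le x\}\ge1/2$ for all $n$. Then $\me\big((|Z_n|-x)^+\big)^s\le2\,\me|Z_n-Z_n'|^s$, which finishes the proof.
\end{proof}

The next lemma is the key step. Put $Y:=1+W_1$.

\begin{lemma}\label{linear}
Suppose that $\wh A_n\to\wh A$ in $L_1$, and let $u(t):=\me(1-\cos t\wh A)$. For every $\eps>0$ there is $\delta\in(0,1)$ such that, for all $t>0$,
\begin{equation}\label{key}
\me(1-\cos t\xi)+\me\sum_ju(tT_j)\ \le\ u(t)+\eps\,\me F(tY)+4\,\me\sum_j\1_{\{tT_j>\delta\}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of $\wh A$. Put $z_0:=1-e^{\ii t\xi}$ and $z_j:=1-\chi(tT_j)$ for $j\ge1$. Then $|1-z_j|\le1$ and $\sum_{j\ge0}|z_j|\le c\,tY$, where $c:=2+e^a\me|\wh A|$. Consider
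$$ \Delta\ :=\ 1-\prod_{j\ge0}(1-z_j)-\sum_{j\ge0}z_j\ =\ \sum_{j\ge1}z_j\Big(\prod_{k=0}^{j-1}(1-z_k)-1\Big). $$
By \eqref{fix}, $\chi(t)=\me\prod_{j\ge0}(1-z_j)$. Therefore
$$ \mathrm{Re}\,\me\Delta\ =\ u(t)-\me(1-\cos t\xi)-\me\sum_ju(tT_j). $$
The second expression for $\Delta$ shows that $|\Delta|\le(2\wedge ctY)\sum_{j\ge1}|z_j|$. Note that $z_0$ does not occur in the last sum. Since $\me\wh A=0$, we have $1-\chi(x)=o(x)$ as $x\to0$. So there is $\delta\in(0,1)$ with
$$ |1-\chi(x)|\ \le\ \eps c^{-1}e^{-a}x+2\cdot\1_{\{x>\delta\}}\quad\text{for all }x\ge0. $$
Using $\sum_jT_j\le e^aY$ and $2\wedge ctY\le c(1\wedge tY)$, we conclude that $|\Delta|\le\eps F(tY)+4\sum_j\1_{\{tT_j>\delta\}}$. This proves \eqref{key}.
\end{proof}

\begin{proposition}\label{necessary}
If $(\wh A_n)$ is tight, then \eqref{crit} holds.
\end{proposition}

\begin{proof}
By \eqref{standing} and \eqref{rec}, Lemma \ref{apriori} applies to $Z_n=\wh A_n$. The resulting $\sigma$ differs from $1$ because $\phi(1)>1$. If $\sigma<1$, then \eqref{crit} holds with $r=\sigma$.

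Let $\sigma>1$, and let $\alpha$ be the smallest root of $\phi=1$ in $(1,\sigma]$. We must show that $\alpha<2$ and $\me|\xi|^\alpha<\infty$. Put $s_0:=(1+\alpha)/2$ and let $s_0\le s<\alpha$. Then $1<\phi(s)\le e^a$ and $\wh A_n\to\wh A$ in $L_s$. In particular, $\me|\xi|^s\le\me|\wh A|^s<\infty$. Integrate \eqref{key} over $(0,\infty)$ with respect to $t^{-s-1}dt$. By \eqref{cs} and \eqref{ds},
$$ c_s\me|\xi|^s+c_s\phi(s)\me|\wh A|^s\ \le\ c_s\me|\wh A|^s+\eps d_s\me Y^s+\frac{4\phi(s)}{s\,\delta^s}. $$
As $\phi(s)>1$, the two terms containing $\wh A$ may be dropped. Dividing by $c_s$, we get
$$ \me|\xi|^s\ \le\ \frac{3\eps}{s_0-1}\,\me Y^s+12e^a\delta^{-2}(2-s). $$
Since $\|Y\|_s\le2+\|\xi\|_s$ and $\|\xi\|_s\ge\me|\xi|>0$, we have $\me Y^s\le(1+2/\me|\xi|)^2\,\me|\xi|^s$. We can therefore fix $\eps$, and with it $\delta$, independently of $s$ so that the first term on the right is at most $\frac12\me|\xi|^s$. Hence
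$$ \me|\xi|^s\ \le\ C(2-s)\quad\text{for all }s\in[s_0,\alpha). $$
By Fatou's lemma, $0<\me|\xi|^\alpha\le C(2-\alpha)$. This gives both assertions.
\end{proof}

It remains to examine the case where $p$ itself is a root of $\phi=1$.

\begin{proposition}\label{critical}
Let $1<p<2$, $\phi(p)=1$ and $\sup_n\me|\wh A_n|^p<\infty$. Then $\phi'(p)<0$ and $\me W_1^p\log^+W_1<\infty$.
\end{proposition}

\begin{proof}
We have $\wh A_n\to\wh A$ in $L_p$ and $\me|\xi|^p<\infty$.

\medskip\noindent
{\sc Step 1}. \emph{If $\phi'(p)<\infty$, then $\me W_1^p\log^+W_1<\infty$.}

\smallskip\noindent
In this case $\kappa:=\me\sum_jT_j^p|\log T_j|<\infty$. For $N\in\mn$ and $f\ge0$ put
$$ \ell_N(x):=N\wedge\log^+x,\qquad I_N[f]:=\int_0^\infty f(t)\,\ell_N(1/t)\,\frac{dt}{t^{p+1}}. $$
For $y>0$ we have $I_N[f(y\,\cdot)]=y^p\int_0^\infty f(t)\ell_N(y/t)\,t^{-p-1}dt$ and
\begin{equation}\label{lip}
|\ell_N(y/t)-\ell_N(1/t)|\le|\log y|,\qquad|\ell_N(y/t)-\ell_N(y)|\le|\log t|.
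\end{equation}
We apply $I_N$ to each term of \eqref{key}. The constants below do not depend on $N$.

By \eqref{cs}, $I_N[u]\le Nc_p\me|\wh A|^p<\infty$. The first inequality in \eqref{lip} and $\phi(p)=1$ give
$$ \me\sum_jI_N[u(T_j\,\cdot)]\ \ge\ I_N[u]-\kappa c_p\me|\wh A|^p. $$
Each of the functions $1-\cos$, $F$ and $\1_{(\delta,\infty)}$ is integrable with respect to $(1+|\log t|)t^{-p-1}dt$. So the second inequality in \eqref{lip} gives
\begin{align*}
\me I_N[1-\cos(\xi\,\cdot)]\ &\ge\ c_p\,\me|\xi|^p\ell_N(|\xi|)-C,\\
\me I_N[F(Y\cdot)]\ &\le\ d_p\,\me Y^p\ell_N(Y)+C,\\
\me\sum_jI_N[\1_{(\delta,\infty)}(T_j\,\cdot)]\ &\le\ C_\delta(1+\kappa).
\end{align*}
Moreover, $Y\le3(1\vee|\xi|)$ implies $\me Y^p\ell_N(Y)\le9\,\me|\xi|^p\ell_N(|\xi|)+C$. With $\eps:=c_p/(18d_p)$, inequality \eqref{key} therefore yields
$$ c_p\,\me|\xi|^p\ell_N(|\xi|)\ \le\ \frac{c_p}2\,\me|\xi|^p\ell_N(|\xi|)+C. $$
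Letting $N\to\infty$, we obtain $\me|\xi|^p\log^+|\xi|<\infty$.

\medskip\noindent
{\sc Step 2}. \emph{$\phi'(p)<0$.}

\smallskip\noindent
Suppose that $\phi'(p)\in[0,\infty]$. By Step 1, Lemma \ref{life} applies with $r=p$. Let $\chi$ be the characteristic function of $\wh A$, and put $g:=1-|\chi|$ and $c:=e^a\me|\wh A|>0$. Then $\sum_jg(tT_j)\le ctW_1$. Using \eqref{fix} and $1-e^{-x}\ge x/(1+x)$, we get
\begin{equation}\label{excess}
g(t)\ \ge\ \me\Big(1-\prod_j\big(1-g(tT_j)\big)\Big)\ \ge\ \me\,\frac{\sum_jg(tT_j)}{1+ctW_1},\qquad t>0.
\end{equation}
The measure $\nu(dt):=g(t)t^{-p-1}dt$ on $(0,\infty)$ is finite, because $g\le u$ and $\me|\wh A|^p<\infty$. It is nonzero, because $\wh A$ is nondegenerate by \eqref{fix}. Define a sub-Markov kernel on $(0,\infty)$ by
$$ Qf(t)\ :=\ \wh\me^{(p)}\,\frac{f(te^{-X})}{1+ct\eta}. $$
For $f\ge0$, integrate \eqref{excess} with respect to $f(t)t^{-p-1}dt$ and take $tT_j$ as the new variable in the $j$-th term. By \eqref{bias},
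$$ \int f\,d\nu\ \ge\ \int\me\sum_jT_j^p\,\frac{f(t/T_j)}{1+ctW_1/T_j}\ \nu(dt)\ =\ \int Qf\,d\nu. $$
So $\nu_0:=\nu-\nu Q$ is a nonnegative measure. It is nonzero since $Q1<1$ everywhere. From $\nu=\sum_{n<N}\nu_0Q^n+\nu Q^N$ we infer
$$ \int\sum_{n\ge0}Q^n1\ d\nu_0\ \le\ \nu((0,\infty))\ <\ \infty. $$
But $Q^n1(t)=\wh\me^{(p)}\prod_{k=1}^n(1+cte^{-S_{k-1}}\eta_k)^{-1}$, so the integrand is identically infinite by Lemma \ref{life}. This contradiction proves Step 2. Step 1 then gives the logarithmic moment.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

We first record a simple fact. If $0<r<1$, then $\me W_n^r\le m^n(r)$ by subadditivity. Together with $\phi(1)>1$ this shows that
\begin{equation}\label{degenerate}
0<r\le1,\ \ \phi(r)\le1\quad\Longrightarrow\quad r<1\ \text{ and }\ W=0\ \text{a.s.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
{\sc Necessity}. Let $A$ converge in $L_p$. By Lemma \ref{reduce}, $(\wh A_n)$ is bounded in $L_p$. Hence $\me W_1^p<\infty$ and $\phi(p)<\infty$. Also $W_n\to W$ in $L_p$, so $\me W=1$. By Proposition \ref{necessary} and \eqref{degenerate}, condition \eqref{crit} holds with some $r\in(1,2)$. The smallest root $\alpha$ of $\phi=1$ in $(1,r]$ then satisfies $\alpha<2$ and $\me W_1^\alpha<\infty$.

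If $p<\alpha$, then (iii) holds with $\alpha$ in place of $r$.

If $p=\alpha$, then (ii) holds by Proposition \ref{critical} and \eqref{drift}.

If $p>\alpha$, we claim that $\phi(p)<1$, which gives (i). Suppose that $\phi(p)\ge1$, and let $\beta$ be the largest root of $\phi=1$ in $[\alpha,p]$. If $\beta>\alpha$, then $\phi'(\beta)\ge0$ by convexity. If $\beta=\alpha$, then $\phi>1$ on $(\beta,p]$, so again $\phi'(\beta)\ge0$. As $(\wh A_n)$ is bounded in $L_\beta$, this contradicts Proposition \ref{critical} with $\beta$ in place of $p$.

\medskip\noindent
{\sc Sufficiency}. By Lemma \ref{reduce} it is enough to show that the bound in Proposition \ref{upper} is finite. If $\phi(r)=1$, then \eqref{m21} and reversal of the first $n$ steps of the walk give, for $y\ge0$,
\begin{align}
G_p(e^{-y})\ &=\ \sum_{n\ge0}\wh\me^{(r)}e^{(p-r)S_n}\1_{\{S_n-S_k\ge-y\text{ for }0\le k\le n\}}\notag\\
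&=\ \sum_{n\ge0}\wh\me^{(r)}e^{-(r-p)S_n}\1_{\{\uS_n\ge-y\}}.\label{Gp}
\end{align}

\noindent
{\sc Case} (i). Here $G_p(t)\le\sum_{n\ge0}\phi^n(p)<\infty$ for all $t$. Moreover, $\int_0^1\psi(t)t^{-p-1}dt\le d_p\me|\xi|^p<\infty$ by \eqref{ds}.

\medskip\noindent
{\sc Case} (ii). Use \eqref{Gp} with $r=p$. The walk has negative drift by \eqref{drift}, so Lemma \ref{green}(b) gives $G_p(t)\le C(1+\log(1/t))$. For $x>0$,
\begin{align*}
\int_0^1F(tx)\Big(1+\log\frac1t\Big)\frac{dt}{t^{p+1}}\ &=\ x^p\int_0^xF(t)\Big(1+\log\frac xt\Big)\frac{dt}{t^{p+1}}\\
&\le\ Cx^p(1+\log^+x).
\end{align*}
For $x=|\xi|$ the last expression has finite mean.

\medskip\noindent
{\sc Case} (iii). Suppose first that $\phi(r)=1$. Then \eqref{Gp} and Lemma \ref{green}(a) with $\theta=r-p$ give $G_p(t)\le Ct^{p-r}$. Hence
$$ \int_0^1\psi(t)G_p(t)\,\frac{dt}{t^{p+1}}\ \le\ C\int_0^\infty\psi(t)\,\frac{dt}{t^{r+1}}\ =\ Cd_r\,\me|\xi|^r\ <\ \infty. $$
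If $\phi(r)<1$, apply this with $b:=-r^{-1}\log m(r)>a$ in place of $a$. We obtain $\|W-W_n\|_p=O(e^{-bn})$, so $A$ converges in $L_p$.

\medskip
In all cases, almost sure convergence follows from Lemma \ref{reduce}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
Let $\rho$ be the upper limit and $\rho_*<1$ the infimum in the statement. Omitting $r=2$ does not change the infimum, since $m$ is continuous on $[1,2]$ when $\me W_1^2<\infty$. If $a>0$ and $e^a\rho_*<1$, then (i) or (iii) holds, so $e^{an}\|W-W_n\|_p\to0$. Hence $\rho\le\rho_*<1$. If $a>0$ and $e^a\rho<1$, then $A$ converges in $L_p$, and Theorem \ref{main1} gives $e^a\rho_*\le1$. Hence $\rho_*\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Clearly (a)$\Rightarrow$(b)$\Rightarrow$(c), and (c) implies \eqref{crit} by Lemma \ref{reduce}(b) and Proposition \ref{necessary}.

Next let $Z$ be a solution as in (d). If $Z$ were a constant $z$, then $z+1=(e^az+1)W_1$ a.s. As $W_1$ is nondegenerate, this would force both $z=-1$ and $z=-e^{-a}$. So $Z$ is nondegenerate, and Lemma \ref{apriori} applies to the constant sequence $Z_n=Z$. If $\sigma<1$, then \eqref{crit} holds with $r=\sigma$. Otherwise $\sigma>1$, so $\me|Z|<\infty$ and $\me Z=e^a\me Z$, that is, $\me Z=0$. Iterating the equation gives
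$$ Z\ \od\ \wh A_n+\sum_{|v|=n}T_vZ^{(v)} $$
with copies $Z^{(v)}$ of $Z$ independent of $\cF_n$. Conditioning on $\cF_n$ yields $\me|\wh A_n|\le\me|Z|$. Thus $(\wh A_n)$ is tight, and \eqref{crit} follows from Proposition \ref{necessary}.

Conversely, assume \eqref{crit}. If $r>1$, then Theorem \ref{main1}(iii) shows that $A$ converges a.s.\ and in $L_p$ for all $p<r$, and (d) follows from \eqref{fix}. By \eqref{degenerate}, this also proves the last assertion of the theorem.

It remains to treat $r<1$, where we argue as in \cite{BK}. Now $W=0$, so $A=-\sum_vT_v$. This sum of weights increases with $a$, so in proving it finite we may assume $\phi(r)=1$. Then $\sum_{|v|=n}T_v^r$ is a nonnegative martingale, and therefore $\sup_vT_v<\infty$ a.s. For each $y\ge0$, formula \eqref{m21} and Lemma \ref{green}(a) for the walk $(-S_n)$ give
$$ \me\sum_vT_v\1_{\{T_v^*\le e^y\}}\ =\ \sum_{n\ge0}\wh\me^{(r)}e^{(1-r)S_n}\1_{\{\max_{k\le n}S_k\le y\}}\ <\ \infty. $$
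Hence $\sum_vT_v<\infty$ a.s., which is (a). Since $\sum_vT_v|\xi_v|\le2\sum_vT_v$, the series $\wh A=\sum_vT_v\xi_v$ converges absolutely a.s. Grouping its terms by their ancestors in the first generation shows that $\wh A$ is a solution as in (d).
\end{proof}

\end{document}
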